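# Existence and Non-Existence of Equilibria in Social Distancing Network Creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Social Distancing Network Creation Game of Friedrich, Gawendowicz, Lenzner and Melnichenko, $n$ selfish agents form links inside a host network. A link is worth $\alpha$ to each endpoint, but every agent also wants to be far from all others. Pairwise stable networks were known to exist on every host for $\alpha\le n/3$ and for $\alpha>(n-1)^2/4$, and it was asked whether they always exist.

We show that they do not. For all $n$ and $\alpha$ with $7n/2\le\alpha\le n^2/10^6$, some host on $n$ nodes has no pairwise stable state. This determines both thresholds for guaranteed existence up to constant factors. We also pass the bound $n/3$, which is the limit of any approach based on spanning trees. A stable state can be computed in polynomial time on every host for $\alpha\le 2n/5$, and on every biconnected host for $\alpha\le\lfloor n/2\rfloor$.

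## 1 Introduction

Many networks are built by their participants rather than by a planner. Network creation games study such networks as equilibria among selfish agents, so the first question about any such game is whether equilibria exist.

In the classical models, links are costly and short distances are desirable. Friedrich, Gawendowicz, Lenzner and Melnichenko [8] reversed both incentives to describe social distancing: contacts are valuable, while being close to many agents is a risk. Their main theorem provides an equilibrium on every host network if the value of a link is at most $n/3$. They ask whether this restriction can be dropped. In this work we relax the restriction and prove that it cannot be removed.

### 1.1 Model and Notation

The *host network* $H=(V,E)$ is a connected undirected graph on $n$ nodes, the *agents*. A *state* is a connected spanning subnetwork $G$ of $H$. Edges of $H$ that are not in $G$ are *missing*. We write $d_G$ for the distance in $G$, and $d_G(v,A)=\sum_{z\in A}d_G(v,z)$. For a parameter $\alpha>0$, agent $v$ has utility
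$$\alpha\deg_G(v)+d_G(v,V).$$
A state is *pairwise stable*, or *stable*, if no agent strictly gains by removing an incident edge that is not a bridge, and no missing edge would strictly benefit both of its endpoints.

Let $e=uv$ be a host edge that is missing or is a non-bridge of $G$. The *loss* that $e$ causes for $u$ at a node $z$, and the total loss of $u$, are
$$\gamma_G(u,v;z)=d_{G-e}(u,z)-d_{G+e}(u,z),\qquad \Delta_G(u,v)=\sum_{z\in V}\gamma_G(u,v;z).$$
Thus $G$ is stable if and only if $\max\{\Delta_G(u,v),\Delta_G(v,u)\}$ is at least $\alpha$ for every missing edge and at most $\alpha$ for every non-bridge edge of $G$.

A *DFS tree* of a connected graph is a rooted spanning tree such that every edge of the graph joins a node to one of its ancestors. Depth-first search finds one for any root. We use the following fact repeatedly.

**Observation 1.** *Suppose that $G$ induces a tree with root $r$ on a node set $K$, and that all edges of $G$ leaving $K$ start at $r$. If $uv$ is missing and $v$ is an ancestor of $u$ in this tree, then $\gamma_G(u,v;z)\ge1$ for all $z\in(V\setminus K)\cup\{r\}$.*

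Indeed, every path from $u$ to $z$ passes through $v$, and $d_G(u,v)\ge2$. Finally, we write $x^+=\max\{x,0\}$.

### 1.2 Related Work

Pairwise stability is due to Jackson and Wolinsky [11]. The game studied here inverts the Network Creation Game of Fabrikant et al. [7] and its bilateral version by Corbo and Parkes [3]. Host networks were added to the former by Demaine et al. [4]. For general utility functions, stable networks need not exist [10], and Hellmann [9] gives sufficient conditions for existence.

Closest to our work is [8]. It proves that for $\alpha\le n/3$, every spanning tree whose total distance cannot be increased by an edge swap is stable. It also shows that $H$ itself is stable for $\alpha>(n-1)^2/4$, and that improving moves can cycle. We know of no later progress on the range in between. From [8] we take the idea of a local search over edge swaps, as well as the expression for the loss along a cycle.

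Our graph-theoretic tools are classical. We obtain connected bipartitions from $st$-numberings [12, 6]; see Chlebíková [1] for the problem of balancing such partitions. The distinction between joining three nodes by a tree and joining them through a triangle is familiar from the three-in-a-tree problem [2, 5], although we use no theorem from that literature.

### 1.3 Our Contribution

Table 1 compares our results with those of [8].

| Range of $\alpha$ | Previously [8] | This work |
|---|---|---|
| $\alpha\le n/3$ | a stable tree exists | |
| $n/3<\alpha\le 2n/5$ | open | a stable state exists (Theorem 7) |
| $2n/5<\alpha\le\lfloor n/2\rfloor$ | open | a stable tree exists if $H$ is biconnected (Theorem 4) |
| $7n/2\le\alpha\le n^2/10^6$ | open | some host has no stable state (Theorem 9) |
| $\alpha>(n-1)^2/4$ | $H$ is stable | |

*Table 1: Existence of pairwise stable states on hosts with $n$ nodes.*

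Our main result is Theorem 9, which answers the question of [8] negatively. The counterexamples are trees with three additional edges, and we also give an explicit one with $100$ agents. Hence the initial range of $\alpha$ in which existence is guaranteed ends at $\Theta(n)$, and the final such range begins at $\Theta(n^2)$. We do not determine the exact constants.

On the positive side, Theorem 7 extends the existence guarantee of [8] from $n/3$ to $2n/5$ and retains polynomial running time. The stable states it constructs are either trees or consist of a clique with trees attached.

## 2 Biconnected Host Networks

Intuitively, a tree is stable if every shortcut brings one of its endpoints closer to a large part of the network. We show that this can be arranged whenever the host splits into two large connected parts. Call a partition $V=A\cup B$ *balanced* if $H[A]$ and $H[B]$ are connected and $|A|,|B|\ge\alpha$.

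**Theorem 2 (Balanced Partitions).** *Given a balanced partition, a stable spanning tree can be computed in polynomial time.*

*Proof.* Consider the spanning trees $T$ that consist of a spanning tree of $H[A]$, a spanning tree of $H[B]$, and one edge $ab$ with $a\in A$ and $b\in B$. Let
$$\Psi(T)=|B|\,d_T(a,A)+|A|\,d_T(b,B).$$
Swap single edges within this class as long as $\Psi$ increases. Since $\Psi$ is an integer bounded by $n^3$, this takes polynomial time. Let $T$ be the result and let $uv$ be a missing edge.

Suppose that $u,v\in A$. Root $T[A]$ at $a$, and let $u$ be at least as deep as $v$. Then $v$ is an ancestor of $u$, since otherwise replacing the parent edge of $v$ by $uv$ would increase $\Psi$. Observation 1 gives $\Delta_T(u,v)\ge|B|\ge\alpha$. The case $u,v\in B$ is symmetric.

Now let $u\in A$ and $v\in B$. Put
$$i=d_T(a,u),\quad j=d_T(b,v),\quad \delta_A=d_T(a,A)-d_T(u,A),\quad \delta_B=d_T(b,B)-d_T(v,B).$$
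For $z\in A$ we have $\gamma_T(v,u;z)\ge j+d_T(a,z)-d_T(u,z)$. Summing over $A$, and arguing symmetrically for $B$, yields
$$\Delta_T(v,u)\ge j|A|+\delta_A,\qquad \Delta_T(u,v)\ge i|B|+\delta_B.$$
If $i=0$, then $\delta_A=0$ and $j\ge1$, so the first bound is at least $\alpha$. The case $j=0$ is symmetric. Finally, let $i,j\ge1$. Swapping $ab$ for $uv$ does not increase $\Psi$, so $|B|\delta_A+|A|\delta_B\ge0$. Hence $\delta_A\ge0$ or $\delta_B\ge0$, and the corresponding bound is at least $\alpha$. ∎

To find balanced partitions we use $st$-numberings.

**Lemma 3 ([12, 6]).** *Let $s\ne t$ be nodes of a biconnected graph. One can compute in polynomial time an ordering of the nodes from $s$ to $t$ in which every proper prefix and every proper suffix induces a connected graph.*

The lemma is usually stated for adjacent $s$ and $t$. Adding the edge $st$ is harmless, because no proper prefix or suffix contains both nodes.

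**Theorem 4 (Biconnected Hosts).** *If $H$ is biconnected and $\alpha\le\lfloor n/2\rfloor$, then a stable spanning tree can be computed in polynomial time.*

*Proof.* Apply Theorem 2 with $A$ the first $\lfloor n/2\rfloor$ nodes of an ordering from Lemma 3. ∎

Up to rounding, this is best possible for trees: on the complete host, only the clique is stable for $\alpha>n/2$ [8].

## 3 General Host Networks

On general hosts, trees do not suffice beyond $n/3$. Take a triangle and attach $n/3-1$ leaves to each corner. Every spanning tree omits a triangle edge, and this edge causes a loss of exactly $n/3$ for both endpoints. So no tree is stable for $\alpha>n/3$.

We first construct stable states that may contain cycles. After that, we turn to hosts without any stable state.

### 3.1 Stable Networks

We will see that for $\alpha\le 2n/5$, the only difficult hosts resemble the example above: three nodes each carry a large share of the agents. We therefore begin with a problem in which only three nodes count.

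Let $F$ be a connected graph with distinct *terminals* $t_1,t_2,t_3$. For a connected spanning subnetwork $G$ of $F$, let $\tau(u,v)=\sum_{i=1}^3\gamma_G(u,v;t_i)$. Call $G$ *good* if the following hold.

- **(G1)** Every missing edge $uv$ satisfies $\tau(u,v)\ge2$ or $\tau(v,u)\ge2$.
- **(G2)** Every non-bridge edge $uv$ of $G$ lies in a triangle of $G$ and satisfies $\tau(u,v),\tau(v,u)\le1$.

A *tripod* consists of three paths from the terminals to a *center* $c$ that pairwise share only $c$. One path may be trivial. The tripod is *open* if the neighbors of $c$ on these paths are pairwise non-adjacent in $F$.

**Lemma 5.** *Given an open tripod, a good spanning tree of $F$ can be computed in polynomial time.*

*Proof.* Root all trees at $c$, and call the subtree of a child of $c$ a *branch*. Consider the spanning trees in which the children of $c$ are pairwise non-adjacent in $F$ and every branch contains at most one terminal.

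Such a tree exists. Grow the paths of the tripod, without $c$, into disjoint trees covering the components of $F-c$ that they meet. Attach a spanning tree of every other component to $c$ by one edge.

Swap single edges within this class as long as the sum of all depths increases. Let $uv$ be a missing edge of the resulting tree, where $u$ has depth $p$ and $v$ has depth $p'\ge p$. If $u$ is an ancestor of $v$, then Observation 1 applies to two terminals outside the branch of $v$, and $\tau(v,u)\ge2$.

Assume that $u$ is not an ancestor of $v$. Suppose we cut off a subtree that contains $u$ but not $v$, and reattach it by the edge $uv$. Then each of its nodes $y$ becomes deeper, because $p'+1+d(u,y)>p+d(u,y)\ge\operatorname{depth}(y)$. So no such swap stays within the class. This has two consequences:

- The nodes $u$ and $v$ lie in different branches, as otherwise we could move the subtree of $u$.
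- The branch of $u$ contains a terminal $t$, as otherwise we could move this whole branch.

Let $h\ge1$ be the depth of the lowest common ancestor of $u$ and $t$. Then
$$\gamma(v,u;t)\ge d(v,t)-1-d(u,t)=p'-p-1+2h.$$
This is at least $2$ unless $p=p'$ and $h=1$. In that case $p\ge2$, because the children of $c$ are non-adjacent. The subtree of the depth-2 node on the path from $c$ to $u$ then contains no terminal and could be moved, a contradiction. This proves (G1), and (G2) is vacuous. ∎

If we find no open tripod, we place a clique at the center instead.

**Lemma 6.** *A good subnetwork of $F$ always exists and can be computed in polynomial time.*

*Proof.* By Lemma 5, we may assume that $F$ has no open tripod. A *linked clique* is a clique $Q$ together with disjoint paths $P_1,P_2,P_3$, where $P_i$ leads from $t_i$ to a node $q_i\in Q$ and has no other node in $Q$. Its *length* is the total number of edges of the paths.

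A minimal subtree containing the terminals is a tripod. It is not open, so its center and two adjacent neighbors of the center give a linked clique. Choose a linked clique of minimum length. We may take $Q$ to be a maximal clique, since enlarging $Q$ and truncating the paths does not increase the length.

If $t_i\in Q$, let $\pi_i=\{t_i\}$. Otherwise, let $x_i$ be the neighbor of $q_i$ on $P_i$, and let $\pi_i$ be the set of neighbors of $x_i$ in $Q$.

**Claim 1: The sets $\pi_1,\pi_2,\pi_3$ are pairwise disjoint.**

Suppose that two of them share a node. If this node is none of $q_1,q_2,q_3$, reroute the last edge of one of the two paths to it. After renumbering, we may thus assume that $x_1$ exists and is adjacent to $q_2$.

Consider the tripod with center $q_2$ that reaches $q_2$ from $x_1$, along $P_2$, and from $q_3$. It is not open, so one of the following cases occurs.

- The nodes $x_1$ and $q_3$ are adjacent. Then $\{x_1,q_2,q_3\}$ is linked, with $P_1$ shortened by one edge.
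- The nodes $x_1$ and $x_2$ are adjacent. Then $\{x_1,x_2,q_2\}$ is linked, with $P_1$ and $P_2$ shortened and $P_3$ extended to $q_2$.
- The nodes $x_2$ and $q_3$ are adjacent. Then $\{q_2,x_2,q_3\}$ is linked, with $P_1$ rerouted to $q_2$ and $P_2$ shortened.

Each case decreases the length, a contradiction. In particular, we may now choose each $q_i\in\pi_i$ freely.

**Claim 2: A node $x$ in a terminal-free component of $F-Q$ has neighbors in at most one $\pi_i$.**

Suppose that $x$ has neighbors in $\pi_1$ and $\pi_2$. We first find a non-neighbor $q'\in Q\setminus(\pi_1\cup\pi_2)$ of $x$. If $x$ has a non-neighbor in $\pi_3$, take it. Otherwise $x$ has neighbors in all three sets. It has a non-neighbor $q'\in Q$ by maximality of $Q$, and we renumber so that $q'\notin\pi_1\cup\pi_2$.

Choose $q_1$ and $q_2$ adjacent to $x$. Extend $P_1$ through $x$ to $q_2$. Extend $P_3$ through $q'$ to $q_2$, where $q'=q_3$ is allowed. Together with $P_2$, this is a tripod with center $q_2$. The neighbors of the center are $x$, $q'$ and, if it exists, $x_2$. We know that $x$ is not adjacent to $q'$. The node $x_2$ is not adjacent to $q'$ because $q'\notin\pi_2$, and it is not adjacent to $x$ because they lie in different components of $F-Q$. So the tripod is open, a contradiction.

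**The network.** Partition the nodes outside $Q$ into connected *pieces* as follows.

- Every terminal-free component of $F-Q$ is a piece. Its root is any of its nodes with a neighbor in $Q$.
- The other components are divided into connected sets, each containing exactly one of the paths $P_i-q_i$. The root of such a piece is $x_i$.

Let $G$ consist of all edges within $Q$, a DFS tree of each piece from its root, and all edges of $F$ between the roots and $Q$. Roots have depth $1$. Put $h_i=\min_{q\in Q}d_G(t_i,q)$. A node of $Q$ has distance $h_i$ to $t_i$ if it lies in $\pi_i$, and distance $h_i+1$ otherwise.

Call $t_i$ *far* from a piece if the root of the piece has no neighbor in $\pi_i$. A far terminal lies outside the piece, and a node of depth $p$ in the piece has distance $p+1+h_i$ to it. By the two claims, at least two terminals are far from each piece. For the piece containing $t_i$, these are the other two terminals.

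**Verifying (G1).** There are three types of missing edges $uv$.

- Both endpoints lie in one piece. Then Observation 1 applies to two terminals.
- The node $u$ lies in $Q$ and $v$ lies in a piece. Then $v$ has depth $p\ge2$. For each of two far terminals, its distance drops from $p+1+h_i$ to at most $2+h_i$.
- The endpoints lie in different pieces. Both pieces then contain terminals. Say that $u$ has depth $p$ in the piece of $t_i$, and $v$ has depth $p'\ge p$. Since $d_G(u,t_i)\le(p-1)+(h_i-1)$, we get $\gamma_G(v,u;t_i)\ge p'-p+2\ge2$.

**Verifying (G2).** A non-bridge edge either lies in $Q$, where $|Q|\ge3$, or joins $Q$ to a root with at least two neighbors in $Q$. In both cases it lies in a triangle, so it causes a loss of at most $1$ per terminal. It remains to see that only one terminal can contribute.

For $q,q'\in Q$, a loss $\gamma_G(q,q';t_i)>0$ requires $q'\in\pi_i$. For a root $x$ and $q\in Q$, a loss $\gamma_G(q,x;t_i)>0$ requires that $t_i$ lies in the piece of $x$. Finally, $\gamma_G(x,q;t_i)=0$ for every far terminal, since all neighbors of $x$ in $Q$ are equally distant from it. Hence $G$ is good.

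**Running time.** Start from any tripod. Whenever one of the claims fails, its proof yields an open tripod or a shorter linked clique. The latter happens at most $|V_F|$ times. ∎

We can now prove existence beyond $n/3$.

**Theorem 7 (Stable Networks).** *For every connected host network and every $\alpha\le 2n/5$, a pairwise stable state exists and can be computed in polynomial time.*

*Proof.* Suppose first that for some node $r$, every component of $H-r$ has at most $n-\alpha$ nodes. Take a DFS tree from $r$. The lower endpoint of a missing edge has a loss at every node outside its component, by Observation 1. So this tree is stable.

**A central block.** Otherwise, for every node $r$, the graph $H-r$ has a unique component with more than $n-\alpha$ nodes. In the block-cut tree, direct the edge from each cut node toward this component, and direct its other edges toward the cut node. A sink of this orientation is a block $F$.

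For $v\in V_F$, let $V_v$ be the node set of the component of $v$ in $H-E_F$, and put $w(v)=|V_v|$. The sets $V_v$ partition $V$. Each $V\setminus V_v$ is the large component of $H-v$, so $w(v)<\alpha$. Since $2\alpha<n$, the block $F$ has at least three nodes and is biconnected.

A partition of $V_F$ into two connected parts of weight at least $\alpha$ each extends to a balanced partition of $H$. Whenever we encounter one, we are done by Theorem 2.

**Three terminals.** For distinct $s,t\in V_F$, order $V_F$ as in Lemma 3. Let $v$ be the node at which the weight of the prefix first reaches $\alpha$. As $w(s),w(t)<\alpha$, we have $v\notin\{s,t\}$. Unless the prefix ending in $v$ gives a balanced partition, its weight exceeds $n-\alpha$, and thus
$$w(v)>n-2\alpha\ge\alpha/2.$$
Apply this to an arbitrary pair to obtain a node $t_1$, then with $s=t_1$ to obtain $t_2$, and then with $(s,t)=(t_1,t_2)$ to obtain $t_3$. These are three distinct nodes of weight greater than $\alpha/2$.

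**The state.** Take a good subnetwork of $F$ for these terminals by Lemma 6. Add a DFS tree of each $H[V_v]$ rooted at $v$, and call the result $G$.

A missing edge within some $V_v$ causes a loss of more than $n-\alpha\ge\alpha$, by Observation 1. For an edge of $F$, the loss at every node of $V_z$ equals the loss at $z$. So by (G1), a missing edge of $F$ causes one of its endpoints a loss of more than $2\cdot\alpha/2=\alpha$.

Let $uv$ be a non-bridge edge of $G$. It belongs to $F$ and lies in a triangle of $G$. Hence $\Delta_G(u,v)=w(Z)$, where $Z$ is the set of all $z\in V_F$ such that every shortest path from $u$ to $z$ uses $uv$. The set $Z$ is connected, since it contains the shortest paths from $v$ to its members. Its complement in $V_F$ is connected through shortest paths from $u$ that avoid $uv$. By (G2), the complement contains two terminals and so has weight greater than $\alpha$.

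Therefore, if $\Delta_G(u,v)>\alpha$ for some such edge, then $Z$ yields a balanced partition. Otherwise $G$ is stable. ∎

### 3.2 Host Networks Without Stable States

We now build hosts in which all but three edges are forced. Each of the three remaining edges will be present exactly if the next one is missing, which is impossible.

Fix $L\ge7$. The *skeleton* is the union of three cycles
$$C_j=(v^j_0,v^j_1,\dots,v^j_{L-1}),\qquad j\in\{1,2,3\},$$
where
$$v^1_0=v^2_0=v^3_0=t,\qquad v^1_1=v^2_1=v^3_1=s,\qquad v^1_2=v^2_2=b,\qquad v^3_2=b'.$$
All other nodes are distinct, so the skeleton has $3L-5$ nodes. Given positive integer weights $w$, we obtain the host $H$ by attaching $w(v)-1$ leaves to each skeleton node $v$.

Let $u_j=v^j_{L-1}$ and $e_j=u_jt$. Then $H_0=H-\{e_1,e_2,e_3\}$ is a tree. Indices of cycles are taken modulo $3$.

For $j\ne l$, let $k_{jl}$ be the last index at which $C_j$ and $C_l$ agree. Thus $k_{jl}=2$ if $\{j,l\}=\{1,2\}$, and $k_{jl}=1$ otherwise. For a skeleton node $z\in C_l\setminus C_j$, put $\kappa_j(z)=k_{jl}$. With sums ranging over skeleton nodes, define
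$$c_j=\sum_{i=0}^{L-1}(L-2-2i)^+\,w(v^j_i)+\sum_{z\notin C_j}\bigl(L-2-2\kappa_j(z)\bigr)\,w(z),$$
$$M_{jl}=\sum_{L/2<i<L}\min\{2i-L,\;2k_{jl}\}\,w(v^l_i).$$
For an ordered pair $(p,p')$ of neighbors on $C_j$, list the cycle as $z_0=p',z_1,\dots,z_{L-1}=p$, and define
$$\beta_j(p,p')=\sum_{r=0}^{L-1}(L-2-2r)^+\,w(z_r)+(L-2)\sum_{z\notin C_j}w(z).$$

**Lemma 8.** *The host $H$ has no stable state if the following hold for every $j$.*

- **(N1)** *$\beta_j(p,p')<\alpha$ for all ordered pairs $(p,p')\ne(u_j,t)$ of neighbors on $C_j$.*
- **(N2)** *$c_j+M_{j,j-1}<\alpha<c_j+M_{j,j+1}$.*

*Proof.* A path that leaves $C_j$ and returns to it has at least $L-2$ edges and joins $t$ to $v_1^j$ or $v_2^j$. Such a detour is never a shortcut. Hence $C_j$ is isometric in $H$, and the path $C_j-e_j$ is isometric in $H-e_j$. Note also that the loss of a skeleton node at a leaf equals its loss at the neighbor of that leaf.

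**Step 1: If a state $G$ contains $C_j-pp'$, then $\Delta_G(p,p')\le\beta_j(p,p')$.**

Without the edge $pp'$, the distance from $p$ to $z_r$ is at most $L-1-r$. With it, the distance is at least $d_H(p,z_r)=\min\{r+1,L-1-r\}$. So the loss at $z_r$ is at most $(L-2-2r)^+$. At any other node the loss is at most $d_{G-pp'}(p,p')-1\le L-2$.

**Step 2: Every stable state $G$ contains $H_0$.**

Suppose not, and root $H_0$ at $t$. Choose a missing edge $pp'$ of $H_0$, with $p$ the parent of $p'$, such that $p$ is connected to $t$ in $G\cap H_0$. The component of $p'$ in $G\cap H_0$ does not contain $t$. Since $G$ is connected, this component contains a node $u_j$ with $e_j\in G$. Thus $pp'$ lies on $C_j$, and $G$ contains all other edges of $C_j$. By Step 1 and (N1), both endpoints gain from adding $pp'$, a contradiction.

**Step 3: If $G$ contains $H_0$, then**
$$\Delta_G(u_j,t)=c_j+\sum_{l\ne j,\ e_l\in G}M_{jl}.\tag{1}$$

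Let $d$ be the distance in $G-e_j$. The loss of $u_j$ at $z$ is $(d(u_j,z)-1-d(t,z))^+$. For $z=v^j_i$, this equals $(L-2-2i)^+$.

Now let $z=v^l_i\notin C_j$ and $k=k_{jl}$. The last node of $C_j$ on a path from $u_j$ to $z$ is $v^j_k$ or $t$. Since $C_j-e_j$ is isometric, some shortest path passes through $v^j_k$. Hence $d(u_j,z)=L-1-k+d(v^j_k,z)$.

- If $e_l\notin G$ or $i\le L/2$, then $d(v^j_k,z)=i-k$ and $d(t,z)=i$. The loss is $L-2-2k$.
- Otherwise, $d(v^j_k,z)=\min\{i-k,L-i+k\}$ and $d(t,z)=L-i$. The loss is $L-2-2k+\min\{2i-L,2k\}$.

Summing over all nodes proves (1).

Finally, let $G$ be stable. By Step 2, no $e_j$ is a bridge of $G$. If $e_{j+1}\in G$, then (1) and (N2) give $\Delta_G(u_j,t)>\alpha$, so $e_j\notin G$. If $e_{j+1}\notin G$, they give $\Delta_G(u_j,t)<\alpha$. Moreover, $\Delta_G(t,u_j)<\alpha$ by Step 1 and (N1), so $e_j\in G$. Thus exactly one of $e_j$ and $e_{j+1}$ is present for every $j$, which is impossible for three edges. ∎

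It remains to choose the weights. A heavy node $t$ singles out $e_j$ as the only edge of $C_j$ worth removing. Small weights on the far parts of the cycles then make $e_j$ respond more strongly to $e_{j+1}$ than to $e_{j-1}$.

**Theorem 9 (Non-Existence).**

1. *There is a host with $100$ nodes that has no pairwise stable state for any $\alpha$ with $370<\alpha<371$.*
2. *For all $n$ and $\alpha$ with $7n/2\le\alpha\le n^2/10^6$, there is a connected host with $n$ nodes and $n+2$ edges that has no pairwise stable state.*

*Proof of (1).* Let $L=7$, $w(t)=49$, $w(s)=20$, $w(b)=1$ and $w(b')=5$. The other weights and the resulting values are as follows.

| $j$ | $w(v^j_3),\dots,w(v^j_6)$ | weight outside $C_j$ | $c_j$ | $M_{j,j-1}$ | $M_{j,j+1}$ |
|---|---|---|---|---|---|
| 1 | 1, 6, 1, 1 | 21 | 355 | 15 | 16 |
| 2 | 2, 1, 1, 3 | 23 | 357 | 13 | 15 |
| 3 | 1, 1, 1, 6 | 17 | 361 | 9 | 10 |

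The weights sum to $100$. In each row, $c_j+M_{j,j-1}=370$ and $c_j+M_{j,j+1}\ge371$, so (N2) holds.

The first sum in $\beta_j$ is $5w(z_0)+3w(z_1)+w(z_2)$. Among the pairs other than $(u_j,t)$, it is largest for $(s,t)$, where it equals $249$, $255$ and $264$ for $j=1,2,3$. Adding five times the weight outside $C_j$ gives $354$, $370$ and $349$. So (N1) holds as well. ∎

*Proof of (2).* The hypothesis implies $n\ge3.5\cdot10^6$. Let $q=n/10^4$. We will choose an integer $L$ and a real number $x$ with
$$7\le L\le q/20,\qquad n/20\le x\le n/5.\tag{2}$$

**Loads.** We first assign real *loads*, which approximate the numbers of leaves. Put
$$y_2=10q,\qquad y_1=y_3=10q+\frac{2q}{L-6},\qquad a=\lfloor L/2\rfloor,\qquad a'=\lceil L/2\rceil+2.$$

- The nodes $s$ and $b$ get load $x$ each, and $b'$ gets $x+8q$.
- The node $v^1_{a+1}$ gets $10q/(2a+2-L)$, the node $v^2_{a'}$ gets $4q$, and $v^3_{a'}$ gets $6q$.
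- Each $v^j_a$ gets the amount that makes the total load on $v^j_3,\dots,v^j_{L-1}$ equal to $y_j$.
- The node $t$ gets the remainder $m=n-(3L-5)-3x-8q-y_1-y_2-y_3$.

By (2) and $y_j\le12q$, we have $m-12q\ge0.39n$. To obtain the numbers of leaves, round down the nine loads other than $m$ and give all remaining leaves to $t$. The resulting host has $n$ nodes and $n+2$ edges.

Let $\tilde c_j$, $\tilde M_{jl}$ and $\tilde\beta_j$ denote the quantities above with the loads in place of $w$. Then
$$\tilde c_1=(L-2)m+(L-4)(2x+8q+y_3)+(L-6)(x+y_2),$$
$$\tilde c_2=\tilde c_1+2q,\qquad \tilde c_3=\tilde c_1+4q.$$
Since $2a+2-L\in\{1,2\}$ and $2a'-L\ge4$, we also have
$$(\tilde M_{13},\tilde M_{12})=(12q,16q),\qquad(\tilde M_{21},\tilde M_{23})=(10q,12q),\qquad(\tilde M_{32},\tilde M_{31})=(8q,10q).$$

The skeleton nodes themselves contribute exactly
$$U=\lfloor(L-1)^2/4\rfloor+(L-2)(2L-5)$$
to each $\beta_j$. They contribute between $U-8L$ and $U$ to each $c_j+M_{jl}$, where every node outside $C_j$ has a coefficient between $L-6$ and $L-2$. Rounding moves less than $9$ units of load, and all coefficients lie in $[0,L-2]$. Hence
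$$\beta_j\le\tilde\beta_j+U+9L,\qquad \bigl|c_j+M_{jl}-(\tilde c_j+\tilde M_{jl}+U)\bigr|\le17L<q.\tag{3}$$

**Choice of $L$ and $x$.** We want
$$\alpha=\tilde c_1+U+13q.\tag{4}$$
After substituting $m$, this reads $\alpha=\varphi(L)-8x$, where
$$\varphi(L)=(L-2)n-\Bigl(10L+43+\frac{2L}{L-6}\Bigr)q+\Bigl\lfloor\frac{(L-1)^2}{4}\Bigr\rfloor-L(L-2).$$
We have $\varphi(7)<5n$, and $\varphi(L+1)-\varphi(L)\le n$ for all $L\ge7$. For $L_0=\lfloor q/20\rfloor\ge17$ we get
$$\varphi(L_0)\ge L_0n/2\ge qn/44>2\alpha>\alpha+2n/5.$$

Let $L$ be the least integer with $L\ge7$ and $\varphi(L)\ge\alpha+2n/5$. Then $L\le L_0$. Moreover, $\varphi(L)-\alpha\le3n/2$. For $L=7$ this follows from $\alpha\ge7n/2$, and for $L>7$ it follows from minimality. Thus $x=(\varphi(L)-\alpha)/8$ satisfies (2) and (4).

**Condition (N2).** By (4), for every $j$,
$$\tilde c_j+\tilde M_{j,j-1}+U=\alpha-q,\qquad \tilde c_j+\tilde M_{j,j+1}+U\ge\alpha+q.$$
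Together with (3), this gives (N2).

**Condition (N1).** Fix $j$ and a pair $(p,p')\ne(u_j,t)$. Let $g_0,g_1,g_2$ be the coefficients of $t,s,v^j_2$ in $\beta_j(p,p')$, and put $D=L-2-g_0$. We compare $\tilde c_j$ with $\tilde\beta_j$ term by term.

- The load on $t$ contributes $Dm$ to $\tilde c_j-\tilde\beta_j$.
- The three loads $x$ on $s,b,b'$ contribute $\bigl((L-4-g_1)+(L-6-g_2)-2\bigr)x$.
- The extra $8q$ on $b'$ and the loads $y_l$ with $l\ne j$ total at most $32q$. Their coefficients are at least $L-6$ in $\tilde c_j$ and at most $L-2$ in $\tilde\beta_j$. They contribute at least $-128q$.
- The load $y_j\le12q$ sits on nodes at distance at least $(L-5)/2$ from $t$ along $C_j$. If such a node and $t$ both have positive coefficients in $\beta_j$, these sum to at most $2L-4-(L-5)=L+1$. So in every case the coefficient of the node is at most $D+3$, and this load contributes at least $-12q(D+3)$.

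Altogether,
$$\tilde c_j-\tilde\beta_j\ge D(m-12q)+(2L-12-g_1-g_2)\,x-164q.$$
We distinguish three cases by the position of $t$ in the list $z_0,z_1,\dots$

- If $t=z_0$, the pair is $(s,t)$. Then $D=g_1=g_2=0$, and the bound is at least $2x-164q$.
- If $t=z_1$, the pair is $(v^j_{L-2},u_j)$ or $(v^j_2,s)$. Then $D=2$ and $g_1+g_2\le2L-9$, and the bound is at least $0.78n-3x-164q$.
- Otherwise $D\ge4$ and $g_1+g_2\le2L-6$, and the bound is at least $1.56n-6x-164q$.

By (2), each of these values exceeds $q$, and $q>9L$. With (3) and (4) we obtain $\beta_j(p,p')<\tilde c_j+U<\alpha$. So (N1) holds, and Lemma 8 completes the proof. ∎

## 4 Conclusion

We showed that the Social Distancing Network Creation Game can fail to have an equilibrium, for all values of $\alpha$ from linear to quadratic in $n$. In this range, bounds on the Price of Anarchy and the Price of Stability have to be read as statements about those hosts that admit a stable state. We also showed that guaranteed existence extends beyond the range in which stable trees always exist.

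The exact thresholds remain open. The first failure occurs between $2n/5$ and $7n/2$ for large $n$, and the last between $n^2/10^6$ and $(n-1)^2/4$. In view of Theorem 4, a natural next step is existence on all hosts for $\alpha\le n/2$, which we have not been able to prove. It would also be interesting to know the complexity of deciding whether a given host has a stable state.
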